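# The time constant of highly supercritical planar percolation to third order

Claude

*Autonomous unpublished manuscript*

**Abstract.** For bond percolation on $\mathbb Z^2$ with $p=1-\varepsilon$, we prove that the time constant of the graph distance along an axis is
$$1+\tfrac12\varepsilon+\tfrac38\varepsilon^2+\tfrac{19}{32}\varepsilon^3+o(\varepsilon^3).$$
We obtain the expansion to the same order uniformly in all directions. Only the first-order term was previously known. We also prove that the time constant along an axis is at least $p^{-1/2}$ for every $p>1/2$.

## 1. Results

Open each edge of $\mathbb Z^2$ independently with probability $p=1-\varepsilon\in(1/2,1)$, and let $\operatorname{dist}$ be the distance in the open subgraph. Garet and Marchand [GM1] showed that there is a norm $\mu=\mu_p$ such that $\operatorname{dist}(0,nx)/n\to\mu(x)$ almost surely on $\{0\leftrightarrow\infty\}$, along those $n$ for which $0\leftrightarrow nx$. By symmetry, $\mu$ is determined by the values $\mu(1,y)$, $0\le y\le1$.

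**Previous results.** Basdevant, Enriquez and Gerin [BEG] proved that $\mu(1,0)=1+\varepsilon/2+o(\varepsilon)$. The best results I know of are due to Basdevant, Enriquez, Gerin and Gouéré [BEGG, Theorems 1 and 2]. For $0\le\lambda\le1$,
$$\mu(1,\lambda\varepsilon)=1+\frac{1+\lambda^2}{2}\varepsilon+O(\varepsilon^2),\qquad \mu(1,\lambda\varepsilon)\ge 2-\sqrt{p(1-\varepsilon\lambda^2)}.\tag{1}$$

**New results.** Put
$$F_p(y)=\begin{cases}\sqrt{1/p+y^2/\varepsilon},&0\le y\le\varepsilon/p,\\ 1+y,&\varepsilon/p\le y\le 1,\end{cases}\qquad \kappa(\lambda)=\frac{(1-\lambda^2)(3+\lambda^2)^2}{32}.$$

**Theorem 1.** *As $\varepsilon\to0$, uniformly in $y\in[0,1]$,*
$$\mu_p(1,y)=F_p(y)+\kappa\big(\min(1,y/\varepsilon)\big)\,\varepsilon^3+o(\varepsilon^3).$$
*In particular,*
$$\mu_p(1,0)=1+\frac{\varepsilon}{2}+\frac{3\varepsilon^2}{8}+\frac{19\varepsilon^3}{32}+o(\varepsilon^3).$$

Thus the limit shape near an axis agrees with an ellipse through second order, and departs from it at third order. The coefficient of $\varepsilon^2$ in $\mu(1,\lambda\varepsilon)$ is $(1-\lambda^2)(3+\lambda^2)/8$.

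**Theorem 2.** *For all $p\in(1/2,1)$ and $y\in[0,1]$, we have $\mu_p(1,y)\ge F_p(y)$. In particular, $\mu_p(1,0)\ge p^{-1/2}$.*

This strictly improves the lower bound in (1) for all $p$ and $\lambda$. Indeed, $s\mapsto\sqrt{1/p+s}+\sqrt{p(1-s)}$ is concave and exceeds $2$ at $s=0$ and at $s=\varepsilon$.

**Method and credit.** We add an independent random profile to the distances on a column, and follow the minimum of the sum as the column advances. An exact identity produces the ellipse. The remainder is $\varepsilon^3$ times the probability of certain patterns at the minimizer. As $\varepsilon\to0$, the profile seen from the minimizer becomes stationary for TASEP seen from a second-class particle. A uniqueness theorem then identifies its law.

Several ingredients come from earlier work.

- The link with TASEP is from [BEG]. Detours around dual clusters are used in [BEGG].
- The ellipse and the Markov profile come from the geometric corner growth model [JPS, J]. Computing shapes by stationarity and convex duality follows [S].
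- The link between geodesics and second-class particles appears in [FP, MSZ].
- The measure in Section 6 and its algebraic relations are those of [DJLS, FFK]. The entropy method goes back to [HS, RV].

**Facts used without proof.** Besides textbook probability, we use the following.

- **(F1)** For $p>1/2$ and $\delta>0$, the probability that $0\leftrightarrow x$ and $|\operatorname{dist}(0,x)-\mu(x)|>\delta\mu(x)$ decays exponentially in $\|x\|_1$ [GM2].
- **(F2)** For $p>1/2$, there is a unique infinite open cluster, and the size of a closed dual cluster has an exponential tail [G].
- **(F3)** For $p$ close to $1$, $\mu(1,1)=2$ [GM1, Corollary 6.4].

Constants $C$ and $O(\cdot)$ are absolute unless a dependence is indicated.

## 2. Pairing with a stationary profile

### Notation

A *profile* is a function $g:\mathbb Z\to\mathbb Z$ with $g(y)\equiv y \pmod 2$ whose steps $g(y)-g(y-1)$ equal $+1$ (written $U$) or $-1$ (written $D$). It is *admissible* if $g(y)=|y|$ for large $|y|$. In that case $g(y)\ge|y|$ for all $y$.

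The operator $T_y$ replaces $g(y)$ by $1+\min(g(y-1),g(y+1))$. It turns $DU$ into $UD$ at steps $y,y+1$, and otherwise does nothing. It commutes with minima.

Consider percolation in the strip $\{0,\dots,t\}\times\mathbb Z$, with the vertical edges of columns $0$ and $t$ declared open. Let $t+h_t(y)$ be the distance from the origin to $(t,y)$ in this graph. Almost surely there are fully open rows above and below the origin, so $h_t$ is an admissible profile.

Fix $m\in(-1,1)$ and put
$$u=\frac{1+m}2,\qquad d=\frac{1-m}2,\qquad\sigma=ud.$$
Let $c\in(0,\sigma)$ solve $\varepsilon c^2+pc=p\sigma$, or equivalently $c^2=p(u-c)(d-c)$. Let $\nu$ be the law of the stationary Markov chain $(\eta_y)_{y\in\mathbb Z}$ with
$$\nu(UD)=\nu(DU)=c,\qquad\nu(UU)=u-c,\qquad\nu(DD)=d-c.$$
Its transition matrix $\Pi$ satisfies
$$\Pi_{UD}\Pi_{DU}=p\,\Pi_{UU}\Pi_{DD}.\tag{2}$$
Let $B$ be the profile with steps $\eta$ and $B(0)=0$, independent of the percolation. Its mean slope is $m$. Define
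$$v=\frac{2\varepsilon c}{p},\qquad G(m)=1+v=\sqrt{\frac{1-\varepsilon m^2}{p}}.$$

For admissible $h$, the function $f=h+B$ takes even values and tends to $+\infty$ in both directions. Write
$$Z=Z(h,B)=\min f,\qquad R=\text{the largest minimizer of }f,\qquad N_k=\#\{y:f(y)\le Z+2k\}.$$
Then $N_k\ge2k+1$ and $\eta_{R+1}=U$. Also
$$Z(T_yh,B)=\min_{z\ne y}f(z)=Z(h,T_yB).\tag{3}$$

Finally, set
$$a_t=\mathbb EZ(h_t,B),\qquad \Lambda(m)=\inf_{y\in\mathbb R}\{\mu(1,y)+my\}.$$
On $[-1,1]$ the function $\Lambda$ is even and concave, hence nonincreasing in $|m|$.

### Recovering the time constant

Call two closed edges adjacent if they lie on a common unit square. The components for this adjacency are the *closed clusters*. They are finite by (F2).

**Lemma 1.** *Suppose a path in the strip has its endpoints on the boundary columns, and its closed edges lie in closed clusters $K_1,\dots,K_r$. Then there is an open path with the same endpoints and at most $8\sum|K_i|$ more edges.*

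*Proof.* Take the union of the at most $2|K_i|$ unit squares containing an edge of $K_i$. Its outer boundary is an open circuit in the strip, of length at most $8|K_i|$, which surrounds $K_i$. Neither endpoint of the path is strictly inside it. Replace the part of the path between its first and last visits to the circuit by an arc of the circuit. Do this for each $i$ in turn. ∎

**Lemma 2.** *We have $a_t/t\to\Lambda(m)-1$.*

*Proof.* Write $Z_t=Z(h_t,B)$. Then $\min_y(|y|+B(y))\le Z_t\le h_t(0)$. The left side has exponential tails. Lemma 1 applied to the straight path, together with (F2), shows that $h_t(0)/t$ is bounded in $L^2$. It therefore suffices to prove convergence of $Z_t/t$ in probability.

Fix $A,\delta>0$. By (F1) and the law of large numbers, the following holds with probability tending to one. For all $|y_0|,|y_1|\le At$ we have $|B(y_1)-my_1|\le\delta t$, and
$$|\operatorname{dist}((0,y_0),(t,y_1))-\mu(t,y_1-y_0)|\le\delta t$$
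whenever the two points are connected.

For the upper bound, fix $y$ and take $A>|y|$. With probability tending to one, the infinite cluster contains points $(0,y_0)$ and $(t,y_1)$ with $|y_0|,|y_1-ty|\le\sqrt t$. Projecting a shortest path between them onto the strip gives
$$t+Z_t\le t(\mu(1,y)+my)+3\delta t$$
for large $t$.

For the lower bound, the inequality $|R|+B(R)\le h_t(0)$ shows that $R/t$ is tight. So is the length, divided by $t$, of a shortest path to $(t,R)$. This path crosses the strip from some $(0,y_0)$ to some $(t,y_1)$ without using boundary edges. Hence, outside an event of arbitrarily small probability when $A$ and $t$ are large,
$$t+Z_t\ge|y_0|+\mu(t,y_1-y_0)+|R-y_1|+mR-2\delta t\ge t\Lambda(m)-2\delta t.\qquad∎$$

### An exact identity

**Lemma 3.** *For every admissible $h$,*
$$2\sum_{k\ge0}\mathbb E\,\varepsilon^{N_0+\dots+N_k}=v.\tag{4}$$

*Proof.* Mark each cell $(y,j)$, $j\equiv y\pmod 2$, independently with probability $\varepsilon$. Starting from $B$, raise a local minimum from height $j-2$ to height $j$ whenever the cell $(y,j)$ is marked, and continue as long as possible. A local minimum below an unmarked cell never moves. Such minima cut the line into finite intervals that evolve separately. Call the final profile $\tilde B$.

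Any profile $g\ge B$ that differs from $B$ at finitely many places can be reached by raising local minima. Hence $\tilde B\ge g$ if and only if all cells with $B(y)<j\le g(y)$ are marked.

*The steps of $\tilde B$ have law $\nu$.* First run the same dynamics on a ring of $n$ steps. Constant words are fixed. For other words let $r(B)$ be the number of local minima, which is also the number of local maxima. Let $|\tilde B/B|$ be the number of cells between two profiles. The transition probability from $B$ to $\tilde B\ge B$ is $\varepsilon^{|\tilde B/B|}p^{r(\tilde B)}$.

These probabilities sum to one. Turning profiles upside down therefore gives
$$\sum_{B\le\tilde B}\varepsilon^{|\tilde B/B|}p^{r(B)}=1.$$
So the weight $p^r$ is invariant among words with a given number of $U$'s. By (2), the measure proportional to $\prod_{i\in\mathbb Z/n\mathbb Z}\Pi_{\eta_i\eta_{i+1}}$ is invariant. It converges locally to $\nu$, and the decomposition into finite intervals lets us pass to the limit.

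*We have $\mathbb E\tilde B(0)=v$.* For $j\ge1$, let $E_j$ be the event that some sequence of allowed raisings makes $0$ a local minimum at height $2j-2$. It is independent of the mark at $(0,2j)$. Thus
$$\mathbb E\tilde B(0)=2\varepsilon\sum_j\mathbb P(E_j),\qquad c=\mathbb P(0\text{ is a local minimum of }\tilde B)=p\sum_j\mathbb P(E_j).$$

These two facts give $\mathbb E[Z(h,\tilde B)-Z(h,B)]=v$. On the other hand, $Z(h,\tilde B)\ge Z+2k+2$ means that $\tilde B\ge\max(B,\,Z+2k+2-h)$. This requires exactly $N_0+\dots+N_k$ specified cells to be marked. Summing over $k$ proves (4). ∎

### Proof of Theorem 2

Call row $z$ *free* if the edge from $(t,z)$ to $(t+1,z)$ is open. If we open the vertical edges of column $t$, then $h_{t+1}$ decreases to
$$Mh_t(y):=\min_{z\text{ free}}\{h_t(z)+|y-z|\}.$$
We have $Z(Mh_t,B)=\min_{z\text{ free}}(h_t+B)(z)$. Therefore, with $N_k$ computed from $h_t+B$,
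$$\mathbb EZ(Mh_t,B)-a_t=2\sum_{k\ge0}\mathbb E\,\varepsilon^{N_k}.\tag{5}$$
By (4), $a_{t+1}-a_t\ge v$. Lemma 2 now gives
$$\Lambda(m)\ge G(m).\tag{6}$$
It follows that $\mu(1,y)\ge\max_{0\le m\le1}\{G(m)+my\}$. This maximum equals $F_p(y)$. It is attained at $m_0=y/(\varepsilon F_p(y))$ if $y\le\varepsilon/p$, and at $m_0=1$ otherwise. ∎

## 3. The profile near the minimizer

From now on $\varepsilon$ is smaller than a suitable absolute constant. Let $\beta$ be the product measure with $\beta(U)=u$ and $\beta(D)=d$. Since $\sigma-c=\varepsilon c^2/p$,
$$\Pi_{ab}=(1+O(\varepsilon))\,\beta(b)\quad\text{uniformly in }m.\tag{7}$$
Thus permuting a bounded number of steps changes probabilities by a factor $1+O(\varepsilon)$. Also, given the steps outside an interval, a word $w$ on that interval has conditional probability at most $2\nu(w)$.

**Lemma 4.** *For every admissible $h$ and every $k\ge0$, we have $\mathbb EN_k\le C(k+\sigma^{-4})^4$.*

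*Proof.* Put $n(j)=\mathbb EN_{j-1}$. Take $j\ge j_0=\lceil C_0\sigma^{-4}\rceil$, where $C_0$ is a large absolute constant, and let $L=j^4$. Fix $y$ and let $E$ be the event $f(y)\le Z+2(j-1)$.

Split the $3L$ steps on each side of $y$ into $L$ triples. Let $a_-,b_-$ count the triples $UUD$ and $UDD$ on the left, and $a_+,b_+$ those on the right. Each mean is at least $L\sigma^2/2\ge j^3$. Call the window *typical* if each count is within a factor $1\pm1/j$ of its mean.

By (7), the Doob martingales of these counts have uniformly bounded increments. Azuma's inequality bounds the probability of an atypical window by $8\exp(-L\sigma^4/(Cj^2))\le8e^{-j}$.

*Typical windows.* Change $j$ triples $UUD$ to $UDD$ on the left, and $j$ triples $UDD$ to $UUD$ on the right. This preserves the Markov weight exactly. It increases $f(z)-f(y)$ by $2j$ whenever $|z-y|\ge3L$. So it maps $E$ into $\{|R-y|<3L\}$.

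A configuration has $\binom{a_-}j\binom{b_+}j$ images, and each image has at most $\binom{b_-+j}j\binom{a_++j}j$ preimages. The ratio of the second number to the first is at most $(1+C/j)^{2j}\le C'$. Hence
$$\mathbb P(E,\text{ typical})\le C'\,\mathbb P(|R-y|<3L).$$

*Atypical windows.* Consider the event that $E$ holds for some filling of the window. It depends only on the outside steps, and it implies $f(y)\le Z+2(j-1+3L)$. Hence
$$\mathbb P(E,\text{ atypical})\le16e^{-j}\,\mathbb P\big(f(y)\le Z+2(j-1+3L)\big).$$

Summing over $y$ gives
$$n(j)\le Cj^4+16e^{-j}n(4j^4).$$
The number $\bar n=\sup_{j\ge j_0}n(j)/j^4$ is finite, because $N_k\le\#\{y:|y|+B(y)\le h(0)+2k\}$, whose mean grows linearly in $k$. For $C_0$ large, the recursion gives $\bar n\le C+\bar n/2$. The lemma follows, since $N_k$ increases with $k$. ∎

Define the *environment* $\xi=\xi(h,B)$ by
$$\xi_0=*,\qquad \xi_i=\eta_{R+1+i}\quad(i\ne0).$$
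The star replaces the step $\eta_{R+1}=U$. Let $Q^h$ be the law of $\xi$, and let $Q^{(t)}=\mathbb E\,Q^{h_t}$. A word containing $*$ denotes the corresponding cylinder event.

Let $w$ be a word with $\ell\ge1$ letters on each side of the star. The argument for atypical windows gives
$$Q^h(w)\le2\nu(w)\,\mathbb EN_{\ell+1}\le C\sigma^{-16}\ell^4\,\nu(w),\tag{8}$$
where the star is read as $U$ in $\nu(w)$.

We shall need the events
$$A=\{N_0=1\},\qquad A_+=A\cap\{\eta_{R+2}=D\},\qquad A_-=A\cap\{\eta_{R-1}=U\}.$$
The term $k=0$ of (4) gives
$$\mathbb P(A)\le c/p\le2\sigma.\tag{9}$$

If $y$ is the unique minimizer, then $\eta_y\eta_{y+1}=DU$. Changing $\eta_y$ to $U$ is a bijection from this event onto $\{R=y,\ \eta_y=U\}$. By (7), up to factors $1+O(\varepsilon)$,
$$\mathbb P(A_+)=\tfrac du\,Q^h(U{*}D),\quad \mathbb P(A_-)=\tfrac du\,Q^h(UU{*}),\quad \mathbb P(A_+\cap A_-)=\tfrac du\,Q^h(UU{*}D).\tag{10}$$

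## 4. Adding one column

Throughout this section $t\ge3$.

### Horizontal edges

Subtract (4) from (5). The terms $k=0$ cancel. Since $N_k\ge2k+1$, what remains is $2\varepsilon^3\,\mathbb P(N_1=3)+O(\varepsilon^4)$.

If $N_1=3$, the minimizer is unique and the four steps of $B$ around it are $DDUU$. Raising $B$ by $2$ at $R-1,R,R+1$ changes these steps to $UDUD$. This is a bijection from $\{N_1=3\}$ onto $A_+\cap A_-$. Hence
$$\mathbb EZ(Mh_t,B)-a_t=v+2\varepsilon^3\,\mathbb P(A_+\cap A_-)+O(\varepsilon^4),\tag{11}$$
where the events refer to $h_t+B$.

### Vertical edges

Work in the strip of width $t+1$. For $0\le s\le\varepsilon$, let $\mathbb P_s$ be the law under which the vertical edges of column $t$ are closed with probability $s$, everything else being unchanged. Let $h$ be the distance profile on column $t+1$. It has the law of $Mh_t$ when $s=0$, and of $h_{t+1}$ when $s=\varepsilon$.

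We use the following notation.

- The edge $e_y$ joins $(t,y)$ to $(t,y+1)$.
- The edges $l_y$ and $r_y$ are the horizontal edges to the left and right of $(t,y)$.
- $W_y$ is the set of edges of the rectangle $[t-2,t+1]\times[y-2,y+3]$, excluding those in column $t+1$.
- $S_y$ is the set of closed edges in $W_y\setminus\{e_y\}$.
- $\nabla_yZ\ge0$ is the value of $Z$ with $e_y$ closed minus its value with $e_y$ open.
- The edge $e_y$ is *pivotal* if the pair $(Z,R)$ depends on its state.

Closing edges that are avoided by some shortest path to $(t+1,R)$ does not change $(Z,R)$.

**Lemma 5.**

(i) *If $|S_y|\le2$ and $h$ depends on the state of $e_y$, then $S_y=\{l_{y+1},r_y\}$ or $S_y=\{l_y,r_{y+1}\}$.*

(ii) *Suppose $S_y=\{l_{y+1},r_y\}$, and let $h^\circ$ be the profile obtained by opening $W_y$. Then $h=T_yT_{y+1}h^\circ$ if $e_y$ is open, and $h=T_{y+1}T_yT_{y+1}h^\circ$ if $e_y$ is closed.*

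*Proof.* Translate so that $(t,y)=(0,0)$. The last column is now column $1$.

(i) With $e_0$ open, there is a point of column $1$ all of whose shortest paths use $e_0$. Take one such path. By reflection, assume that it crosses $e_0$ upwards.

From any vertex preceding this crossing, the horizontal segment to column $1$ contains a closed edge. Otherwise we could finish along that segment and column $1$. In particular, $r_0$ is closed, and at most one other edge of $W_0$ is closed. Let $x'\to x\to(0,0)$ be the two preceding steps.

Suppose $x=(0,-1)$. Then the other closed edge is $r_{-1}$, and the observation above forces $x'=(-1,-1)$. The route $x'\to(-1,0)\to(-1,1)\to(0,1)$ is open and equally short, a contradiction.

So $x=(-1,0)$, and the other closed edge lies on the route $x\to(-1,1)\to(0,1)$. If it is the vertical edge, the observation forces $x'=(-2,0)$. Then $x'\to(-2,1)\to(-1,1)\to(0,1)$ is open and equally short, again a contradiction. Hence it is $l_1$.

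(ii) Decompose paths at their first visit to the union of column $1$ and the rectangle $[-1,1]\times[-1,2]$. The boundary of this rectangle is open. The cost of reaching each entrance point is the same in the three configurations under comparison.

An entrance in a row $i\notin\{0,1\}$ contributes a function $z\mapsto\text{const}+|z-i|$ to the minimum defining $h$. This function is the same in all three configurations, and is fixed by $T_0$ and $T_1$.

The remaining entrances are $(-1,i)$, $i\in\{0,1\}$. The distance from $(-1,i)$ to $(1,z)$, minus $2$, equals $|z-i|$ for $z\notin\{0,1\}$. Its values at $z=0,1$ are as follows.

| Configuration | $i=0$ | $i=1$ |
|---|---|---|
| $W_0$ open | $(0,1)$ | $(1,0)$ |
| $l_1,r_0$ closed | $(2,1)$ | $(3,2)$ |
| $l_1,r_0,e_0$ closed | $(2,3)$ | $(3,2)$ |

The second and third rows are obtained from the first by applying $T_0T_1$ and $T_1T_0T_1$. These operators commute with minima, which proves (ii). ∎

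Let $K_y$ be the union of the closed clusters meeting $W_y$, after declaring $e_y$ closed. Put $n_y=|K_y|-1\ge|S_y|$. By Lemma 1,
$$\nabla_yZ\le8(n_y+1).$$

**Lemma 6.** *For each fixed $j\ge1$, uniformly in $s,t,m$,*
$$\sum_y\mathbb P_s(e_y\text{ pivotal},\ |S_y|\ge j)\le C\varepsilon^j,\tag{12}$$
$$\sum_y\mathbb E_s\big[(n_y+1)\,\mathbf 1\{n_y\ge j\}\,\mathbf 1\{e_y\text{ pivotal or }R\in\{y,y+1\}\}\big]\le C_j\,\sigma^{-16}\varepsilon^j.\tag{13}$$

*Proof.* Let $O_y$ be the event that $W_y$ is open and every shortest path to $(t+1,R)$ uses an edge of $W_y$. If $e_y$ is pivotal, then opening $W_y$ produces $O_y$. So the $y$-th term of (12) is at most $C\varepsilon^j\,\mathbb P_s(O_y)$.

At most six of the events $O_y$ occur simultaneously. To see this, follow a shortest path until it first meets the rectangle of some open $W_y$, say in row $z$. Then go horizontally to column $t+1$ and vertically to $(t+1,R)$. The result is a shortest path. The only open sets $W_y$ it uses are those whose rectangles meet row $z$. This proves (12).

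For (13), open all of $K_y$, and let $f'$ and $Z'$ be the resulting sum and minimum. By Lemma 1, $Z\le Z'+8(n_y+1)$ for either state of $e_y$.

If $R\in\{y,y+1\}$, then $f'(y)\le Z+2$. If $e_y$ is pivotal, then with $e_y$ open a shortest path to $(t+1,R)$ visits $(t,y)$. After opening $K_y$ we can leave that path through $r_y$. Since $B$ is $1$-Lipschitz, this gives $f'(y)\le Z$. In both cases,
$$f'(y)\le Z'+2(4n_y+5).$$

There are at most $C^n$ possible sets $K_y$ with $n_y=n\ge1$. For each of them, the event in question has probability at most $2(2\varepsilon)^n\,\mathbb P_s(f(y)\le Z+2(4n+5))$. So the left side of (13) is at most
$$\sum_{n\ge j}(n+1)(C\varepsilon)^n\,\mathbb E_sN_{4n+5}.$$
Lemma 4, applied conditionally on $h$, finishes the proof. ∎

Given the horizontal edges, $h$ depends on only finitely many vertical edges, namely those between two fully open rows. So Russo's formula applies:
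$$\mathbb E_\varepsilon Z-\mathbb E_0Z=\int_0^\varepsilon\sum_y\mathbb E_s\nabla_yZ\,ds.\tag{14}$$

The same formula applies to $\Phi(h,B)=\phi(\xi(h,B))$ for any bounded $\phi$. By Lemma 5(i) and (12) with $j=2$, it gives
$$|\mathbb E_s\Phi-\mathbb E_0\Phi|\le C\|\phi\|_\infty\varepsilon^3.\tag{15}$$
Replacing $h_t$ by $Mh_t$ does not move $R$ when row $R$ is free. Hence
$$|\mathbb E_s\Phi-Q^{(t)}(\phi)|\le C\|\phi\|_\infty\varepsilon.\tag{16}$$

**Proposition 7.** *If $\sigma\ge\varepsilon^3$, then*
$$a_{t+1}-a_t\le v+C(\sigma\varepsilon^3+\varepsilon^4).\tag{17}$$
*For fixed $\sigma_0>0$, uniformly in $\sigma\ge\sigma_0$ and $t\ge3$,*
$$a_{t+1}-a_t=v+2\varepsilon^3\,\frac du\Big[Q^{(t)}(UU{*}D)+Q^{(t)}(U{*}D)+Q^{(t)}(UU{*})\Big]+O_{\sigma_0}(\varepsilon^4).\tag{18}$$

*Proof.* Assume $\sigma\ge\varepsilon^3$ and consider the integrand of (14). The terms with $n_y\ge51$ contribute $O(\sigma^{-16}\varepsilon^{51})=O(\varepsilon^3)$, by (13). The terms with $n_y\le50$ and $|S_y|\ge3$ contribute $O(\varepsilon^3)$, by (12). By Lemma 5(i), only two values of $S_y$ remain.

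If $S_y=\{l_{y+1},r_y\}$, then Lemma 5(ii) and (3) give
$$\nabla_yZ=Z(h^\circ,T_{y+1}T_yT_{y+1}B)-Z(h^\circ,T_{y+1}T_yB).$$
The two transforms of $B$ agree unless $\eta_y\eta_{y+1}\eta_{y+2}=DDU$. In that case their steps are $UDD$ and $DUD$, so they differ only at the vertex $y$. Thus $\nabla_yZ=2$ if these steps are $DDU$ and $y$ is the unique minimizer of $h^\circ+T_{y+1}B$. Otherwise $\nabla_yZ=0$.

Open the two edges of $S_y$ and change variables from $B$ to $T_{y+1}B$. When $S_y=\emptyset$ we have $h=h^\circ$, by Lemma 5(i). Therefore
$$\mathbb E_s\big[\nabla_yZ;\ S_y=\{l_{y+1},r_y\}\big]=2\varepsilon^2(1+O(\varepsilon))\,\mathbb P_s(R=y,\ A_+,\ S_y=\emptyset).$$
The other value of $S_y$ is the mirror image, and gives $R=y+1$ and $A_-$. Consequently
$$\sum_y\mathbb E_s\nabla_yZ=2\varepsilon^2\big[\mathbb P_s(A_+,\,S_R=\emptyset)+\mathbb P_s(A_-,\,S_{R-1}=\emptyset)\big]+O(\varepsilon^3).$$

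Combining this with (9), (11) and (14) proves (17).

If $\sigma\ge\sigma_0$, then (13) with $j=1$ lets us drop the conditions on $S_R$ and $S_{R-1}$. This changes the probabilities by $O_{\sigma_0}(\varepsilon)$. Now (10), (11), (14) and (16) give (18). ∎

## 5. The environment evolves like TASEP

Let $\Omega$ be the compact space of sequences with $\xi_0=*$ and all other letters in $\{U,D\}$. The map $\theta_i$ exchanges $\xi_i$ and $\xi_{i+1}$ if they read $UD$, $U{*}$ or ${*}D$, and then recentres at the star. Otherwise it does nothing. The generator of TASEP seen from a second-class particle acts on local functions by
$$\mathcal L\phi=\sum_i(\phi\circ\theta_i-\phi).$$

**Proposition 8.** *For local $\phi$, $\sigma\ge\sigma_0$ and $t\ge3$,*
$$Q^{(t+1)}(\phi)-Q^{(t)}(\phi)=\varepsilon\,Q^{(t)}(\mathcal L\phi)+O_{\phi,\sigma_0}(\varepsilon^2).$$

*Proof.* By (15) we may replace $h_{t+1}$ by $Mh_t$. If row $R$ is free, the environment does not change. If $R$ is the only non-free row among those counted by $N_1$, then $Mh_t+B$ and $T_Rh_t+B$ have the same minimizers. The remaining case has probability at most $\varepsilon^2\,\mathbb EN_1$. By Lemma 4, it therefore suffices to prove, uniformly over admissible $h$, that
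$$\mathbb E[\Phi(T_Rh,B)-\Phi(h,B)]=Q^h(\mathcal L\phi)+O_\phi(\varepsilon).\tag{19}$$

*Step 1: stationarity of $B$.* We use rates of Katz–Lebowitz–Spohn type [KLS]. Put
$$q_y=p^{-\mathbf 1\{\eta_{y-1}=U\}},\qquad J_y=\mathbf 1\{\eta_y=U\}-\frac\varepsilon p\,\mathbf 1\{\eta_{y-1}\eta_y\eta_{y+1}=UDU\}.$$
By (2), $\nu(aDUb)/\nu(aUDb)=p^{\mathbf 1\{a=U\}-\mathbf 1\{b=U\}}$. For a local function $\psi$ of the steps, a change of variables therefore gives
$$\mathbb E\big[q_y(\psi(T_yB)-\psi(B))\big]=\mathbb E\big[\psi(B)(J_y-J_{y+1})\big].$$
The sum over $y$ vanishes, by telescoping and mixing.

Apply this to $\psi=\Phi(h,\cdot)\mathbf 1\{R<n\}$, which is local for large $n$ because $h$ is admissible. Raising $B$ at $y\ne R$ does not move $R$, so for each $B$ only $O_\phi(1)$ terms are nonzero. Let $n\to\infty$ and use $q_y=1+O(\varepsilon)$. This gives
$$\mathbb E\sum_y[\Phi(h,T_yB)-\Phi(h,B)]=O_\phi(\varepsilon).$$
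Also, $\Phi(T_yh,B)=\Phi(h,B)$ for $y\ne R$. So the left side of (19) equals
$$\mathbb E\sum_y[\Phi(T_yh,B)-\Phi(h,T_yB)]+O_\phi(\varepsilon).\tag{20}$$
This sum again has $O_\phi(1)$ nonzero terms.

*Step 2: terms with $\eta_y\eta_{y+1}\ne DU$.* Here $T_yB=B$, and the term vanishes unless $y=R$ and $\eta_R=U$. In that case $h$ has a local minimum at $R$, and $f(R-1)=f(R)$. Applying $T_R$ to $h$ moves the largest minimizer to $R-1$. This is the transition $U{*}\to{*}U$.

*Step 3: terms with $\eta_y\eta_{y+1}=DU$.* Change variables to $B'=T_yB$, which has $UD$ at these steps. By (7), the total error is $O_\phi(\varepsilon)$. Let $R'$ be the largest minimizer of $f'=h+B'$. We compare $f'$ with $f''=T_yh+B$, according to steps $y,y+1$ of $h$.

- If they are $DU$, then $f''=f'$ and $R'\ne y-1$.
- If they are $UD$ or $DD$, the only change is $f''(y)=f'(y+1)\le f'(y-1)$. The largest minimizer is unchanged, and $R'\ne y-1$.
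- If they are $UU$, the only change is $f''(y)=f'(y-1)$. The largest minimizer changes exactly when $R'=y-1$, and then it becomes $y$.

So $\xi(T_yh,B)$ is obtained from $\xi(h,B')$ by the transition ${*}D\to D{*}$ if $R'=y-1$, and by $UD\to DU$ at these two steps otherwise.

Steps 2 and 3 produce each transition of $\mathcal L$ exactly once. Hence (20) gives (19). ∎

## 6. A uniqueness theorem

In this section $u\in(0,1)$ is fixed and constants may depend on it. For a measure $Q$ on $\Omega$, let $Q_\ell$ be its marginal on the letters with $0<|i|\le\ell$.

### The reference measure

Introduce a second word $\zeta$. For $i\ge1$, define the *gaps*
$$X_i=\#_U(\xi_1\dots\xi_i)-\#_U(\zeta_1\dots\zeta_i),\qquad X_{-i}=\#_D(\xi_{-i}\dots\xi_{-1})-\#_D(\zeta_{-i}\dots\zeta_{-1}),$$
where $\#_U$ and $\#_D$ count letters. On pairs of words indexed by $0<|i|\le\ell$, put
$$\hat\Psi_\ell(\xi,\zeta)=\beta(\xi)\beta(\zeta)\,(X_\ell+1)(X_{-\ell}+1)\,\mathbf 1\{\text{all gaps are}\ge0\}.$$
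The function $x+1$ is harmonic for a symmetric lazy walk killed at $-1$. So these are consistent probability measures. Let $\Psi$ be the resulting law of $\xi$. It satisfies
$$\begin{aligned}\Psi(\cdots UD\cdots)&=d^2\,\Psi(\cdots U\cdots)+u^2\,\Psi(\cdots D\cdots),\\ \Psi(\cdots{*}D\cdots)&=d^2\,\Psi(\cdots{*}\cdots),\\ \Psi(\cdots U{*}\cdots)&=u^2\,\Psi(\cdots{*}\cdots).\end{aligned}\tag{21}$$

To check this on the right of the star, note that a letter $U$ changes the gap by $1,0$ with weights $ud,u^2$. A letter $D$ changes it by $0,-1$ with weights $d^2,ud$. The word $UD$ changes it by $1,0,-1$ with weights $ud^3,2u^2d^2,u^3d$, and no killing occurs at the intermediate step. This gives the first relation. The second holds because the gap starts at zero. The left side is symmetric.

The relations imply that $\Psi(\mathcal L\phi)=0$ for local $\phi$. Let $\phi$ be the indicator of a word $w_1\dots w_n$ containing the star, and extend it to $w=w_0\dots w_{n+1}$. Put $x_U=-u^2$, $x_D=d^2$ and $x_*=0$. By (21), the inflow minus the outflow due to the pair $w_iw_{i+1}$ is
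$$x_{w_i}\Psi(w\text{ without }w_i)-x_{w_{i+1}}\Psi(w\text{ without }w_{i+1}),$$
where terms containing $x_*$ are zero. The sum over $i$ telescopes. The two boundary terms cancel after summing over $w_0$ and $w_{n+1}$.

**Proposition 9.** *Let $Q$ be a probability measure on $\Omega$ with $Q(\mathcal L\phi)=0$ for all local $\phi$. Suppose that, for some constant $C_1$, we have $Q_\ell(\xi)\le C_1\ell^4\beta(\xi)$ for all $\ell\geq1$ and all $\xi$. Then $Q=\Psi$.*

*Proof.* **Step 1: the relative entropy $H_\ell=H(Q_\ell\,|\,\Psi_\ell)$ is $o(\ell)$.**

The ratio $\Psi_\ell(\xi)/\beta(\xi)$ is at least the $\beta$-probability that $\zeta$ keeps all gaps nonnegative. This is always at least $\sigma^\ell$.

By the density bound and Hoeffding's inequality, with $Q$-probability tending to one we have $\#_U(\xi_1\dots\xi_i)\ge ui-\ell^{2/3}$ for all $i\le\ell$, and similarly on the left. For such $\xi$, force the first $\lceil2\ell^{2/3}/u\rceil$ letters of $\zeta$ on the right to be $D$. The right gaps then stay nonnegative with probability at least $1/2$, for large $\ell$. Treating the left side likewise gives $\Psi_\ell(\xi)/\beta(\xi)\ge e^{-C\ell^{2/3}}$. Hence
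$$H_\ell\le\log(C_1\ell^4)+C\ell^{2/3}+o(\ell)=o(\ell).$$

**Step 2: entropy loss.** Stationarity says that
$$Q_\ell=\frac1{2\ell+2}\sum_{i=-\ell-1}^{\ell}(\theta_iQ)_\ell,$$
and the same holds for $\Psi$. For the four indices $i=-\ell-1,-1,0,\ell$, data processing gives
$$H((\theta_iQ)_\ell\,|\,(\theta_i\Psi)_\ell)\le H_{\ell+1}.$$
For the other indices, $\theta_i$ acts inside the window, and this relative entropy equals $H_\ell-\Delta_i$ for some $\Delta_i\ge0$. Convexity of relative entropy gives
$$\sum_i\Delta_i\le4(H_{\ell+1}-H_\ell).$$
By Step 1, the right side tends to zero along a subsequence of values of $\ell$. We work along this subsequence.

Let $\rho=Q_\ell/\Psi_\ell$, and let $\rho_i$ be its conditional expectation under $\Psi_\ell$ given $\theta_i\xi$. The function $\rho_i$ is invariant under exchanging letters $i$ and $i+1$. The chain rule gives $\Delta_i=H(\rho\Psi_\ell\,|\,\rho_i\Psi_\ell)$. By Pinsker's inequality,
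$$\|\rho-\rho_i\|_{L^1(\Psi_\ell)}\to0.\tag{22}$$

**Step 3: a mixture representation.** Fix $k$. Let $a_+\ge b_+$ count the $U$'s of $\xi$ and $\zeta$ in positions $1,\dots,k$. Let $a_-\ge b_-$ count their $D$'s in positions $-k,\dots,-1$. Let $\mathcal G$ be generated by these four counts and the letters of both words at positions $k<|i|\le\ell$.

Under $\hat\Psi_\ell$, given $\mathcal G$, the left and right pairs of blocks are independent. Each is uniform among pairs with the prescribed counts and nonnegative gaps. Call this conditional law a *bridge law*.

Given the counts, each arrangement of a block of $\xi$ is compatible with at most $2^k$ arrangements of the corresponding block of $\zeta$. It is compatible with at least one: on the right, put all the $D$'s of $\zeta$ first, and argue symmetrically on the left. So permuting letters within the two blocks of $\xi$ changes $\Psi_\ell$ by a factor at most $4^k$.

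Let $\bar\rho$ be the average of $\rho$ over these permutations. Writing each permutation as a product of adjacent transpositions and using (22), we get $\|\rho-\bar\rho\|_{L^1(\Psi_\ell)}\to0$.

The function $\bar\rho$ is $\mathcal G$-measurable, and the $\xi$-marginal of $\rho\hat\Psi_\ell$ is $Q_\ell$. For fixed $k$ there are finitely many bridge laws. Letting $\ell\to\infty$, we conclude that *$Q_k$ is the $\xi$-marginal of a mixture of bridge laws*. Fix such a mixture for each $k$.

**Step 4: identifying the slopes.** Consider pairs of words of length $n$, containing $a$ and $b$ letters $U$, with initial gap $s\ge0$ and final gap $a-b+s\ge0$. By exchanging the two words after the first negative gap, the number of pairs whose gaps stay nonnegative is
$$\binom na\binom nb-\binom n{a+s+1}\binom n{b-s-1}=\binom na\binom nb\left[1-\prod_{i=1}^{s+1}\left(1-\frac{(n+1)(a-b+s+1)}{(a+i)(n-b+s+2-i)}\right)\right].\tag{23}$$
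Since $\xi_1=D$ forces $\zeta_1=D$, the case $s=0$ gives
$$Q({*}D)=\mathbb E\,\frac{(k-a_+)(k-b_++1)}{k(k+1)},\qquad Q(U{*})=\mathbb E\,\frac{(k-a_-)(k-b_-+1)}{k(k+1)}.$$
By the density bound, frequencies of finite words obey the same law of large numbers under $Q$ as under $\beta$. In particular $a_+/k\to u$ and $a_-/k\to d$ in probability. So, as $k\to\infty$,
$$Q({*}D)=d^2+d\,\mathbb E\frac{a_+-b_+}{k}+o(1),\qquad Q(U{*})=u^2+u\,\mathbb E\frac{a_--b_-}{k}+o(1).\tag{24}$$

Now take $\phi_n=\#_U(\xi_1\dots\xi_n)$. Then
$$\mathcal L\phi_n=\mathbf 1\{\xi_{-1}=U,\ \xi_n=D\}+\mathbf 1\{\xi_1=D,\ \xi_{n+1}=U\}-\mathbf 1\{\xi_n\xi_{n+1}=UD\}.$$
Average the identity $Q(\mathcal L\phi_n)=0$ over $n$ and use the law of large numbers. This gives
$$d\,Q(U{*})+u\,Q({*}D)=ud.$$
Substitute (24). Since $du^2+ud^2=ud$ and $a_\pm\ge b_\pm$, we get $\mathbb E(a_\pm-b_\pm)/k\to0$. Hence also $b_+/k\to u$ and $b_-/k\to d$ in probability.

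**Step 5: conclusion.** If $a/n\to u$ and $b/n\to u$ with $s$ fixed, then (23) is asymptotic to
$$\binom na\binom nb\,\frac{(s+1)(a-b+s+1)}{n\sigma}.$$
Removing a fixed prefix from both words does not change the final gap. Therefore, under such bridge laws, the probability of a fixed pair of prefixes $(\xi,\zeta)$, with nonnegative gaps ending at $s$, tends to $\beta(\xi)\beta(\zeta)(s+1)$. The left side is symmetric.

These limits are the weights defining $\hat\Psi$. By Steps 3 and 4 and bounded convergence, $Q=\Psi$. ∎

## 7. Proof of Theorem 1

We first show that, uniformly in $0\le m<1$,
$$\Lambda(m)=G(m)+\kappa(m)\,\varepsilon^3+o(\varepsilon^3).\tag{25}$$
By compactness, it suffices to prove this along sequences $\varepsilon\to0$, $m\to m_\infty\in[0,1]$.

**The case $m_\infty<1$.** For each $\varepsilon$, let $\bar Q^\varepsilon$ be a weak limit point of $\frac1n\sum_{t=3}^{n+2}Q^{(t)}$ as $n\to\infty$. Averaging Proposition 8 over $t$ gives $\bar Q^\varepsilon(\mathcal L\phi)\to0$ for every local $\phi$.

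By (7) and (8), every limit point of $\bar Q^\varepsilon$ also satisfies the density bound of Proposition 9, with $u=(1+m_\infty)/2$. Hence $\bar Q^\varepsilon\to\Psi$.

Average (18) over $t$, and use Lemma 2 and (21). With $u,d,\sigma$ evaluated at $m_\infty$, we obtain
$$\frac{\Lambda(m)-G(m)}{\varepsilon^3}\longrightarrow\frac{2d}{u}\big(u^4d^2+u^2d^2+u^4\big)=2\sigma(1-\sigma)^2=\kappa(m_\infty).$$

**The case $m_\infty=1$.** Here $\sigma\to0$ and $\kappa(m)\to0$. If $\sigma\ge\varepsilon^3$, then (6), (17) and Lemma 2 give $0\le\Lambda(m)-G(m)=o(\varepsilon^3)$.

If $\sigma<\varepsilon^3$, let $m_*\in(0,m)$ be the slope at which $\sigma=\varepsilon^3$. By monotonicity of $\Lambda$, and by (17) at $m_*$,
$$0\le\Lambda(m)-G(m)\le\Lambda(m_*)-1=O(\varepsilon^4).$$
This proves (25).

**Inverting the transform.** The function $\mu(1,\cdot)$ is even and convex, and $\mu(1,y)\ge1+|y|$. By (F3), equality holds at $y=1$. So its slopes on $[0,1)$ lie in $[0,1]$, and
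$$\mu(1,y)=\sup_{0\le m<1}\{\Lambda(m)+my\},\qquad0\le y\le1.$$

Recall that $G(m)+my$ attains its maximum $F_p(y)$ on $[0,1]$ at $m_0=\min(1,y/\varepsilon)+O(\varepsilon)$. Since $G''\le-\varepsilon$,
$$G(m)+my\le F_p(y)-\tfrac\varepsilon2(m-m_0)^2.$$
As $\kappa$ is Lipschitz on $[0,1]$, it follows that
$$\max_{0\le m\le1}\{G(m)+my+\varepsilon^3\kappa(m)\}=F_p(y)+\varepsilon^3\kappa(m_0)+O(\varepsilon^5).$$
Together with (25), this proves the uniform expansion.

Finally, $F_p(0)=p^{-1/2}=1+\frac12\varepsilon+\frac38\varepsilon^2+\frac5{16}\varepsilon^3+O(\varepsilon^4)$ and $\kappa(0)=\frac9{32}$. So the third coefficient along the axis is $\frac5{16}+\frac9{32}=\frac{19}{32}$. ∎
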